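\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{invariant}{Invariant}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\cost}{\mathrm{cost}}

\title{\textbf{Optimal Approximation Ratios in Constant Update Time for Dynamic Weighted Vertex Cover with Soft Capacity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study weighted vertex cover with soft capacities under edge insertions and deletions. Wei, Hon, Horn, Liao and Sadakane maintain a solution of ratio about $36$ in $O(\log n/\epsilon)$ amortized update time. They ask whether constant update time is possible, and whether non-uniform unsplittable demands can be handled. We answer both questions with a deterministic algorithm whose amortized update time is $O(1/\epsilon)$. Its ratio is $3+\epsilon$ if the edge assignment is stored explicitly, and $2+\epsilon$ if the assignment is accessed by constant-time queries. With non-uniform demands the two ratios are $4+\epsilon$ and $3+\epsilon$. We prove, with no complexity assumption, that the explicit ratios $3$ and $4$ are optimal: a deterministic algorithm that beats either one by a constant must reassign polynomially many edges per update. The ratio $2$ matches the static hardness of vertex cover. The results for unit demands extend to capacitated set cover of frequency $f$, with $f+1$ and $f$ in place of $3$ and $2$.
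\end{abstract}

\section{Introduction}

In the \emph{weighted minimum capacitated vertex cover} (WMCVC) problem, each vertex $v$ of a graph $G=(V,E)$ has a cost $c_v$ and a capacity $k_v$. A solution selects $x_v$ copies of each vertex $v$ and assigns every edge to one of its endpoints, so that $v$ receives at most $k_vx_v$ edges. Its cost is $\sum_v c_vx_v$, and $\OPT$ denotes the least possible cost. The \emph{cost of an assignment} is the cost obtained with the smallest feasible multiplicities $x_v$. With \emph{non-uniform demands}, each edge $e$ has an unsplittable demand $d_e$, and $k_vx_v$ bounds the total demand assigned to $v$. \emph{Capacitated set cover} (WMCSC) is the unit-demand problem on hypergraphs whose edges have at most $f$ endpoints. We consider the fully dynamic model, in which the graph is initially empty and edges are inserted and deleted one at a time. We write $n$ for the number of vertices and $m$ for the largest number of edges present at once.

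\medskip\noindent
{\bf Prior work.}
Guha et al.~\cite{GHKO} introduced the static problem and obtained ratio $2$ for unit demands and ratio $3$ for unsplittable demands. Even without capacities, a constant ratio below $2$ (below $f$ in hypergraphs) is hard under the Unique Games Conjecture~\cite{KR}. For graphs, a recent preprint proves that it is NP-hard~\cite{OAI}.

Without capacities, the dynamic problem is well understood. Bhattacharya, Henzinger and Italiano~\cite{BHI} maintain a $(2+\epsilon)$-approximate unweighted vertex cover in $O(\log n/\epsilon^2)$ amortized time, and Bhattacharya and Kulkarni~\cite{BK} reduced this to $O(1/\epsilon^2)$. For weighted set cover with cost ratio $C$, ratio $(1+\epsilon)f$ can be maintained deterministically in time $O(f\log(Cm)/\epsilon^2)$~\cite{BHN}, in time $O(f^2/\epsilon^3+f\log C/\epsilon^2)$~\cite{BHNW}, and in time $O(f\log f/\epsilon+f/\epsilon^3+f\log C/\epsilon^2)$~\cite{BSZ}.

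With capacities, the best dynamic results we know of are those of Wei et al.~\cite{WHHLS}, listed in Table~\ref{tab}. They left open whether a constant ratio can be maintained in constant update time, and whether it can be maintained for non-uniform demands in polylogarithmic time.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
{\bf Problem}&{\bf Ratio}&{\bf Amortized update time}&{\bf Solution}&{\bf Reference}\\
\hline
No capacities & $2+\epsilon$ & $O(1/\epsilon^3+\log C/\epsilon^2)$ & explicit & \cite{BHNW}\\
 & $2+\epsilon$ & $O(1/\epsilon)$ & explicit & Theorem~\ref{main}\\
\hline
WMCVC & $\approx 36$ & $O(\log n/\epsilon)$ & explicit & \cite{WHHLS}\\
 & $3+\epsilon$ \ $(*)$ & $O(1/\epsilon)$ & explicit & Theorem~\ref{main}\\
 & $2+\epsilon$ & $O(1/\epsilon)$ & implicit & Theorem~\ref{main}\\
\hline
WMCSC & $O(f^2)$ & $O(f\log(n+m)/\epsilon)$ & explicit & \cite{WHHLS}\\
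 & $(1+\epsilon)(f+1)$ \ $(*)$ & $O(f^2/\epsilon)$ & explicit & Theorem~\ref{main}\\
 & $(1+\epsilon)f$ & $O(f^2/\epsilon)$ & implicit & Theorem~\ref{main}\\
\hline
WMCVC with & $O(\log d_{\max})$ & $O(\log k_{\max}/\epsilon)$ & explicit & \cite{WHHLS}\\
non-uniform & $O(1)$ & $O(d_{\max}\log k_{\max}/\epsilon)$ & explicit & \cite{WHHLS}\\
demands & $4+\epsilon$ \ $(*)$ & $O(1/\epsilon)$ & explicit & Theorem~\ref{demands}\\
 & $3+\epsilon$ & $O(1/\epsilon)$ & implicit & Theorem~\ref{demands}\\
\hline
\end{tabular}
\caption{Deterministic algorithms for the weighted problems. The ratios marked $(*)$ are optimal for explicit solutions, by Theorem~\ref{lower}.}\label{tab}
\end{table}

\medskip\noindent
{\bf Our contribution.}
We answer both questions and determine the best possible ratio for WMCVC. That ratio depends on how the solution is represented. An \emph{explicit} solution, as in~\cite{WHHLS}, stores all multiplicities and the assigned endpoint of every edge. An \emph{implicit} solution is determined by the state of the data structure. The structure reports the endpoint assigned to a given edge in $O(f)$ worst-case time, and it maintains an upper bound on the cost that obeys the same approximation guarantee. A multiplicity $x_v$ can then be found by scanning the edges at $v$.

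In $O(1/\epsilon)$ amortized time we maintain an explicit $(3+\epsilon)$-approximation and an implicit $(2+\epsilon)$-approximation (Theorem~\ref{main}). One would hope for an explicit $(2+\epsilon)$-approximation, as in the uncapacitated problem. We show that no fast deterministic algorithm achieves this: ratio $3-\epsilon$ already forces polynomially many reassignments per update (Theorem~\ref{lower}). Even storing only the multiplicities of a $2.01$-approximation, with polynomially sublinear update time, is as hard as beating ratio $2$ for static vertex cover (Theorem~\ref{mult}). For non-uniform demands we obtain the optimal explicit ratio $4+\epsilon$, and the implicit ratio $3+\epsilon$, which matches the static algorithm of~\cite{GHKO} (Theorem~\ref{demands}).

\medskip\noindent
{\bf Model.}
We use a word RAM with word length $b\ge\log(n+m)$. Costs, capacities and demands are positive integers bounded by a known $U=2^{O(b)}$. Taking $U$ larger than the number of edges, we let capacity $U$ stand for unbounded capacity. Parallel edges are allowed, and a deletion comes with a pointer to its edge. We assume that $1/\epsilon$ is a positive integer. Time bounds are stated for $1/\epsilon\le b^{O(1)}$, which covers every constant $\epsilon$. For smaller $\epsilon$ they grow by a factor $O(\log(1/\epsilon))$. Preprocessing takes $O(n+b/\epsilon)$ time.

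\subsection{Overview of our technique}

The dual program of Guha et al.~\cite{GHKO} maximizes $\sum_e\pi_e$ over nonnegative variables with $\pi_e\le q_v+l_{ev}$ for $v\in e$ and $k_vq_v+\sum_{e\ni v}l_{ev}\le c_v$. Eliminating $q$ and $l$ leaves one condition per vertex: the $k_v$ largest values $\pi_e$ at $v$ sum to at most $c_v$. We take exactly this sum as the weight of $v$. The weight in~\cite{WHHLS} counts up to $k_v$ edges on \emph{every} level. If consecutive levels differ by a factor $\beta$, this loses a factor $\beta/(\beta-1)$, so $\beta$ cannot approach $1$.

Our update procedure follows the design of Bhattacharya, Henzinger, Nanongkai and Wu~\cite{BHNW}, which builds on~\cite{BHN,BK}. An overloaded vertex moves up at once, while underloaded vertices are tolerated until a prefix of the levels is worth rebuilding. The rule that defines our implicit solution is the reassignment step of the static algorithm in~\cite{GHKO}.

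\medskip\noindent
{\bf Technical challenges.}
Our vertex weight is not additive, so moving a vertex could touch many edges while barely changing its weight. We show that this never happens: all the old edges that move with a vertex $v$ are among its $k_v$ heaviest. This lets us pay for a jump across any number of levels with a constant amount of potential. For the lower bounds, the difficulty is that a dynamic algorithm may revise its decisions. We insert batches of rapidly decreasing size, so that earlier decisions become too expensive to revise, and then exploit these decisions in a rent-or-buy game.

\section{The Level Scheme and its Key Property}\label{scheme}

We work with hypergraphs whose edges have at most $f$ endpoints, where $f\ge2$. Let $\beta=1+\epsilon$ and multiply all costs by $5U/\epsilon$. Define integers $w_0>w_1>\dots>w_L$ by $w_L=2/\epsilon$ and $w_i=\lfloor\beta w_{i+1}\rfloor$, with $L=O(b/\epsilon)$ large enough that $w_1>5U^2/\epsilon$. Then, for all $i<L$ and all $v$,
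\begin{equation}\label{grid}
1+\epsilon/2\le w_i/w_{i+1}\le\beta,\qquad \beta k_vw_L<c_v<w_1 .
\end{equation}

A \emph{level scheme} gives each vertex a level $\ell(v)\in\{0,\dots,L-1\}$. An edge $e$ has level $\ell(e)=\max_{v\in e}\ell(v)$ and weight $w(e)=w_{\ell(e)}$. One of its endpoints of level $\ell(e)$ is designated as its \emph{owner}. We write $w(F)$ for the total weight of an edge set $F$, and $O_v$ for the set of edges owned by $v$.

List the edges at $v$ by nonincreasing weight, starting with those in $O_v$. Let $T_v$ consist of the first $k_v$ edges of this list, or of all of them if there are fewer. Put
\[
W_v=w(T_v),\qquad W_v(i)=\sum_{e\in T_v}\min\{w(e),w_i\}.
\]
Thus $W_v(\ell(v))=W_v$, and for $i>\ell(v)$ the value $W_v(i)$ is the weight that $v$ would have at level $i$. It is the maximum of $\sum_{e\in F}\min\{w(e),w_i\}$ over sets $F$ of at most $k_v$ edges at $v$. The following facts are immediate.
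\begin{itemize}
\item $W_v(i+1)\le W_v(i)\le\beta W_v(i+1)$, and $W_v(i)\le k_vw_i$.
\item Adding an edge at $v$ increases $W_v(i)$ by an amount between $0$ and $w_i$.
\item Reducing the weight of an edge by $z$, or deleting an edge of weight $z$, decreases $W_v(i)$ by an amount between $0$ and $z$.
\end{itemize}

\begin{definition}
A level scheme is \emph{valid} if every vertex $v$ satisfies:
\begin{description}
\item[(V1)] $W_v(\ell(v)+1)\le c_v$;
\item[(V2)] $c_v\le\beta k_vw_{\ell(v)}$;
\item[(V3)] if $\ell(v)>0$, then some edge at $v$ has level $\ell(v)$.
\end{description}
\end{definition}

By~\eqref{grid}, condition (V2) always holds at level $0$ and could not hold at level $L$.

\begin{lemma}\label{dual}
In a valid level scheme, no edge has level $0$, and $w(E)\le\beta\cdot\OPT$.
\end{lemma}
\begin{proof}
An endpoint $v$ of a level-$0$ edge would have $W_v(1)\ge w_1>c_v$, contrary to (V1). Next, (V1) gives $W_v\le\beta c_v$. One copy of $v$ in an optimal solution covers at most $k_v$ edges, and so covers weight at most $\beta c_v$. Summing over all copies proves the claim.
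\end{proof}

The \emph{deficit} of $v$ is $\phi_v=\max\{0,c_v/\beta-W_v\}$ if $\ell(v)>0$, and $\phi_v=0$ otherwise.

\begin{definition}
A valid level scheme is \emph{tight} if $\sum_v\phi_v\le\epsilon f\,w(E)$.
\end{definition}

Call $v$ \emph{light} if $1\le|O_v|\le k_v$, and \emph{heavy} if $|O_v|>k_v$. A scheme defines two assignments.
\begin{itemize}
\item The \emph{owner assignment} sends each edge to its owner.
\item The \emph{refined assignment} sends $e$ to its first light endpoint $v$ with $e\in T_v$, in a fixed order of the endpoints. If there is no such endpoint, it sends $e$ to its owner.
\end{itemize}

\begin{lemma}\label{round}
In a tight level scheme, the owner assignment costs at most $\beta^2(f+1)\,w(E)$, and the refined assignment costs at most $\beta^2f\,w(E)$. If no vertex is heavy, the owner assignment also costs at most $\beta^2f\,w(E)$.
\end{lemma}
\begin{proof}
A light vertex has positive level by Lemma~\ref{dual}, so
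\begin{equation}\label{light}
c_v\le\beta(W_v+\phi_v).
\end{equation}
A heavy vertex has $T_v\subseteq O_v$, so (V2) gives
\begin{equation}\label{heavy}
c_v\le\beta k_vw_{\ell(v)}=\beta W_v\le\beta\,w(O_v).
\end{equation}

In the owner assignment, a light vertex needs one copy. The copies of a heavy vertex cost at most $(|O_v|/k_v+1)c_v\le\beta(w(O_v)+W_v)$. Since $\sum_vW_v\le f\,w(E)$ and $\sum_vw(O_v)=w(E)$, the total is at most $\beta(f+\epsilon f+1)\,w(E)$. The term $1$ is absent if no vertex is heavy.

In the refined assignment, a light vertex $v$ receives only edges of $T_v$, because $O_v\subseteq T_v$. It needs at most one copy, which we charge by~\eqref{light} to $\phi_v$ and once to each edge of $T_v$. Here one charge to an edge $e$ is worth $\beta w(e)$. A heavy vertex $v$ receives a set $R_v\subseteq O_v$, and there are two cases.
\begin{description}
\item[Case 1:] $|R_v|\le k_v$. One copy suffices, and by~\eqref{heavy} we may charge each edge of $O_v$ once.
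\item[Case 2:] $|R_v|>k_v$. The copies cost at most $2|R_v|c_v/k_v\le2\beta\,w(R_v)$, so we charge each edge of $R_v$ twice.
\end{description}
An edge that lies in $T_v$ for some light $v$ belongs to no set $R_u$, so each of its endpoints charges it at most once. Any other edge is charged only by its owner, at most twice. As $f\ge2$, the total is at most $\beta f\,w(E)+\beta\sum_v\phi_v\le\beta^2f\,w(E)$.
\end{proof}

\section{Maintaining a Tight Level Scheme Dynamically}

The algorithm maintains the following invariant. It holds for the empty graph with all vertices at level $0$.

\begin{invariant}\label{inv}
After every update, the level scheme is valid and tight.
\end{invariant}

\begin{theorem}\label{main}
There is a deterministic algorithm for capacitated set cover, with $O(f^2/\epsilon)$ amortized update time, that maintains an explicit $(1+\epsilon)(f+1)$-approximate solution and an implicit $(1+\epsilon)f$-approximate solution. If all capacities are unbounded, the explicit solution is $(1+\epsilon)f$-approximate. In particular, WMCVC admits explicit ratio $3+\epsilon$ and implicit ratio $2+\epsilon$ in $O(1/\epsilon)$ amortized update time.
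\end{theorem}

\subsection{The algorithm: Processing an update}

Algorithm~\ref{update} handles one update. A new edge is \emph{attached} to its endpoints one at a time, and it does not count towards the weight of an endpoint until it has been attached there. Inside \textsc{Rebuild}, $W_v$ means the sum of the $k_v$ largest current weights at $v$.

\begin{algorithm}[ht]
\caption{Inserting or deleting an edge $e$}\label{update}
\begin{algorithmic}[1]
\If{$e$ is inserted}
 \State Set $\ell(e)=\max_{v\in e}\ell(v)$ and choose an owner of that level
 \For{each endpoint $v$ of $e$}
  \State Attach $e$ to $v$
  \If{$W_v(\ell(v)+1)>c_v$} \Comment{level up}
   \State Move $v$ to the least level $i$ with $W_v(i+1)\le c_v$
   \State Move each edge at $v$ of level below $i$ to level $i$, with owner $v$
  \EndIf
 \EndFor
\Else
 \State Remove $e$
\EndIf
\State Move every vertex that violates (V3) to level $0$ \Comment{reset}
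\While{the scheme is not tight}
 \State Find the least $j$ with $\sum_{\ell(v)\le j}\phi_v>\epsilon f\sum_{\ell(g)\le j}w(g)$, and run \textsc{Rebuild}$(j)$
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{\textsc{Rebuild}$(j)$}
\begin{algorithmic}[1]
\State Let $E'$ be the set of edges of level at most $j$, and $V'$ the set of their endpoints
\State Put all of $V'$ at level $0$, and set $i\leftarrow j+1$
\State Declare the edges of $E'$ \emph{live}, with weight $w_i$ and no owner
\While{there is a live edge}
 \If{some vertex $v$ with a live edge has $W_v\ge c_v/\beta$}
  \State Set $\ell(v)\leftarrow i$, and \emph{freeze} the live edges at $v$ at level $i$, with owner $v$
 \Else
  \State Set $i\leftarrow i-1$, and give all live edges the weight $w_i$
 \EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{valid}
The scheme is valid after the reset step and after each rebuild. After a rebuild, every $v\in V'$ has $W_v\le c_v$ and $\phi_v=0$, and all other vertices keep their levels and weights.
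\end{lemma}
\begin{proof}
In a level up, the level $i$ exists because $W_v(L)\le k_vw_L<c_v$. The move restores (V1) at $v$. By minimality, $c_v<W_v(i)\le k_vw_i$, which gives (V2). Moving or removing edges only reduces weights, so (V1) is preserved at the other vertices. If $v$ is reset, then all its edges have level above $\ell(v)$. Hence no edge changes its level or owner, and $W_v=W_v(\ell(v)+1)\le c_v$, so (V1) holds at level $0$ too. Thus the scheme is valid after the reset step.

Now consider a rebuild. We claim that $W_v\le c_v$ holds throughout for all $v\in V'$. Such a vertex had level at most $j$, and its initial weight is the old value of $W_v(j+1)$, which is at most $c_v$ by (V1). Freezing changes no weight. When $i$ decreases, only vertices with $W_v<c_v/\beta$ gain weight, and they gain a factor of at most $\beta$. This proves the claim. Since $w_1$ exceeds all costs, the loop ends before $i$ reaches $1$.

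If $v$ freezes an edge at level $i$, no other endpoint of that edge has been given a positive level before, and none is given a level above $i$ later. An edge outside $E'$ has level at least $j+1$ and its owner is outside $V'$, while the vertices of $V'$ end at levels at most $j+1$. So every edge has the correct level and owner. A vertex $v\in V'$ that ends at level $i>0$ owns an edge and satisfies $c_v/\beta\le W_v\le k_vw_i$. This gives (V2), (V3) and $\phi_v=0$, and (V1) follows from the claim. Vertices outside $V'$ meet no edge of $E'$ and are unaffected.
\end{proof}

\subsection{Time complexity}

We first show that the running time is governed by the number of edges that are touched.

\begin{lemma}\label{impl}
An update takes $O(f)$ time, plus $O(f)$ time for each edge moved by a level up, plus $O(f|E'|)$ time for each rebuild. Within this time the owner assignment is maintained explicitly. The refined assignment of any edge can be found in $O(f)$ time.
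\end{lemma}
\begin{proof}
P\u{a}tra\c{s}cu and Thorup~\cite{PT} maintain a set of $s$ word-size integers deterministically under insertions, deletions, predecessor and successor queries, in $O(1+\log s/\log b)$ time per operation. Our sets have $O(L)=b^{O(1)}$ elements, so each operation takes constant time. We store $w_0,\dots,w_L$ in such a set. One search then solves an inequality of the form $aw_i+F\le z$ or $aw_i+F\ge z$ for $i$. All numbers are rationals of $O(b)$ bits and are handled exactly.

The edge list of $v$ is doubly linked and divided into blocks: first $O_v$, then one block for each level. An ordered set indexes the nonempty blocks, and we store their sizes. We mark the entries of $T_v$, and keep $W_v$ and a pointer to the last marked entry. A new entry precedes the pointer exactly when its successor is marked. Inserting or removing an entry changes at most one other mark, so it takes constant time. Hence an edge can be moved in $O(f)$ time. We also keep the total deficit and edge weight of each level, their overall totals, and the ordered set of levels that contain an edge. The sizes $|O_v|$ and the marks give both assignments as claimed. Only endpoints of moved or removed edges can need a reset.

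Between two consecutive levels that occur in the list of $v$, the function $W_v(i)$ has the form $aw_i+F$. The values $a$ and $F$ are updated in constant time when we pass a block. So we can test (V1) in constant time, and find the target of a level up by scanning blocks from the head of the list and making one search. All but $O(1)$ of the scanned blocks consist of edges that move.

By (V3), every level with positive deficit contains an edge. We therefore find $j$ in $O(|E'|)$ time by scanning the levels that contain edges, from the bottom. During the rebuild, the live edges form a block at the head of each list, and their common weight is not stored. If $v$ has $a\ge1$ live edges, then $W_v=\min\{a,k_v\}w_i+F_v$, where $F_v$ is the weight of its marked edges that are not live. The \emph{key} of $v$ is the largest $i$ for which this expression is at least $c_v/\beta$. We keep the vertices with live edges in buckets by key, and the nonempty buckets in an ordered set. Each step takes a vertex of largest key $\kappa$, sets $i\leftarrow\min\{i,\kappa\}$, and freezes its live edges. Every edge is frozen once, and this changes at most $f$ lists and keys.
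\end{proof}

To count the touched edges we use two potentials, both nonnegative and initially zero:
\[
X=\sum_vX_v,\quad\text{where } X_v=\frac{\max\{0,W_v-c_v\}}{w_{\ell(v)}},\qquad\qquad Y=\sum_v\frac{\phi_v}{w_{\ell(v)}}.
\]
We write $\Delta$ for the new value of a quantity minus its old value. Every endpoint $v$ of an edge $e$ has $w(e)\le w_{\ell(v)}$, so removing an edge gives $\Delta X\le0$ and $\Delta Y\le f$. A vertex that has been reset contributes to neither potential. It remains to treat attachments and rebuilds.

\subsubsection{Amortized cost of level up}

An \emph{attachment step} attaches the new edge $e$ to one endpoint $v$ and performs the level up of $v$, if there is one. Let $M$ be the set of edges other than $e$ that move in this step. Their \emph{relative loss} is
\[
\Lambda=\sum_{g\in M}\frac{w(g)-w_i}{w(g)},
\]
where $i$ is the new level of $v$ and $w(g)$ is the weight of $g$ before the step.

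\begin{lemma}\label{up}
An attachment step satisfies $\Lambda+\Delta X\le2$, $\ \Delta Y\le f(\Lambda+1)$, and $|M|\le3\Lambda/\epsilon$.
\end{lemma}
\begin{proof}
If there is no level up, then $M$ is empty and $W_v$ grows by at most $w_{\ell(v)}$, so the claims hold. Suppose that $v$ moves from level $h$ to level $i>h$. Let $A(\cdot)$ be the function $W_v(\cdot)$ before $e$ is attached. By (V1) and the minimality of $i$,
\[
A(i)\le A(h+1)\le c_v,\qquad c_v<A(i)+w_i,\qquad c_v<k_vw_i .
\]
In particular $A(i)<k_vw_i$, so fewer than $k_v$ old edges at $v$ have weight at least $w_i$. Hence $M$ is contained in the old set $T_v$.

Split the loss $w(g)-w_i$ of each $g\in M$ into the part above $w_{h+1}$ and the rest. Since $M\subseteq T_v$, the first parts sum to $A(h)-A(h+1)$ and the second parts sum to $A(h+1)-A(i)$. A first part is nonzero only if $w(g)=w_h$. Therefore
\[
\Lambda\le\frac{A(h)-A(h+1)}{w_h}+\frac{A(h+1)-A(i)}{w_i}
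\le\frac{A(h)-c_v}{w_h}+\frac{c_v-A(i)}{w_i}\le X_v^{\rm old}+1 .
\]
The middle inequality uses $A(h+1)\le c_v$ and $w_i\le w_h$. After the step, $W_v\le A(i)+w_i\le c_v+w_i$, so $X_v^{\rm new}\le1$. No other term of $X$ increases, and the first claim follows.

The vertex $v$ ends with $W_v>c_v$ and has no deficit. If $g$ moves and $u\ne v$ is an endpoint of $g$, then $w_{\ell(u)}\ge w(g)$. So the move adds at most $(w(g)-w_i)/w(g)$ to $\phi_u/w_{\ell(u)}$. These fractions sum to $\Lambda$ over $M$, and the fraction for $e$ is at most $1$. This proves the second claim. Finally, by~\eqref{grid} each term of $\Lambda$ is at least $\epsilon/(2+\epsilon)\ge\epsilon/3$.
\end{proof}

\subsubsection{Amortized cost of rebuilding}

The next lemma uses the minimality of $j$ in the same way as~\cite{BHN,BHNW}.

\begin{lemma}\label{down}
A rebuild satisfies $\Delta X\le0$ and $\Delta Y\le-\epsilon f|E'|$, and $E'$ is nonempty.
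\end{lemma}
\begin{proof}
Before the rebuild, let $s_i=\sum_{\ell(v)\le i}\phi_v-\epsilon f\sum_{\ell(g)\le i}w(g)$. Then $s_j>0$, and $s_i\le0$ for $i<j$. Summation by parts gives
\[
\sum_{\ell(v)\le j}\frac{\phi_v}{w_{\ell(v)}}-\epsilon f|E'|
=\frac{s_j}{w_j}+\sum_{i<j}s_i\Bigl(\frac1{w_i}-\frac1{w_{i+1}}\Bigr)>0 .
\]
By (V3), every vertex of level at most $j$ with positive deficit lies in $V'$. There is such a vertex, so $E'\ne\emptyset$. By Lemma~\ref{valid}, the rebuild removes the whole contribution of $V'$ to $X$ and $Y$, and leaves the other terms unchanged.
\end{proof}

\subsection{Summary and extensions}

\begin{proof}[Proof of Theorem~\ref{main}]
A sequence of $t$ updates has at most $ft$ attachment steps. No other operation increases $X$, so by Lemma~\ref{up} the relative losses sum to at most $2ft$. Hence level ups move at most $6ft/\epsilon+ft$ edges in total, and the increases of $Y$ sum to at most $3f^2t+ft\le4f^2t$. By Lemma~\ref{down}, the sizes $|E'|$ of all rebuilds sum to at most $4ft/\epsilon$. In particular every update terminates, so Invariant~\ref{inv} holds. By Lemma~\ref{impl} the total time is $O(f^2t/\epsilon)$.

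Lemmas~\ref{dual} and~\ref{round} give the ratios $\beta^3(f+1)$ and $\beta^3f$. The cost bound reported for the implicit solution is $\beta^2f\,w(E)$. With unbounded capacities no vertex is heavy. Dividing $\epsilon$ by a constant completes the proof.
\end{proof}

\noindent
{\bf Non-uniform unsplittable demands.}
We reduce this case to uncapacitated vertex cover by combining two familiar devices from facility location. A soft capacity is replaced by a fixed cost plus a linear cost~\cite{JV}, and connection costs are expressed as covering constraints~\cite{KT}. The reduction turns the range of the demands into a range of costs, so it matters that the update time in Theorem~\ref{main} does not depend on the costs.

\begin{theorem}\label{demands}
For WMCVC with non-uniform unsplittable demands, an explicit $(4+\epsilon)$-approximate solution and an implicit $(3+\epsilon)$-approximate solution can be maintained deterministically in $O(1/\epsilon)$ amortized update time.
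\end{theorem}
\begin{proof}
Multiply all costs by $2U/\epsilon$, so that $c_vd_e/k_v\ge2/\epsilon$ always holds. Write each edge as $e=\{u,v\}$ with $c_u/k_u\le c_v/k_v$, and call $v$ its \emph{expensive} end. Put
\[
a_e=\lceil c_ud_e/k_u\rceil,\qquad g_e=\lceil c_vd_e/k_v\rceil+1-a_e\ \ge1 .
\]
Then $a_e$ and $a_e+g_e$ overestimate $c_ud_e/k_u$ and $c_vd_e/k_v$, respectively, by a factor of at most $\beta$. For an assignment $A$ and $\lambda\in\{1,2\}$, let
\[
F_\lambda(A)=\lambda\sum_{z\text{ receives an edge}}c_z\ +\ a(E)\ +\sum_{e\text{ goes to its expensive end}}g_e ,
\]
where $a(E)=\sum_ea_e$. Since $\max\{1,y\}\le\lceil y\rceil\le1+y$ for $y>0$, we have $\cost(A)\le F_1(A)$ and $F_\lambda(A)\le(\lambda+\beta)\cost(A)$.

Let $G_\lambda$ be the uncapacitated graph obtained from $G$ as follows. Each $z\in V$ gets cost $\lambda c_z$. For each edge $e=\{u,v\}$ we add a vertex $p_e$ of cost $g_e$ and a pendant edge $e'=\{u,p_e\}$. An update of $G$ causes two edge updates of $G_\lambda$, and an isolated vertex is created or discarded in constant time. We maintain a tight scheme on $G_\lambda$, with $U$ enlarged to bound its costs. Let $\omega_\lambda$ be its total edge weight, with the scaling of Section~\ref{scheme} undone.

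Take an optimal assignment $A^*$ of $G$. The vertices it uses, together with the $p_e$ for which $e$ goes to its expensive end, form a vertex cover of $G_\lambda$ of cost $F_\lambda(A^*)-a(E)$. So Lemma~\ref{dual} gives
\begin{equation}\label{aux}
a(E)+\omega_\lambda\le\beta(\lambda+\beta)\,\OPT .
\end{equation}

For the explicit solution, take $\lambda=1$. Assign $e$ to $u$ if $u$ owns $e$ or $e'$. Otherwise $v$ owns $e$ and $p_e$ owns $e'$, and we assign $e$ to $v$. This assignment $A$ and its multiplicities are updated in constant time per change of owner. The value $F_1(A)-a(E)$ is at most the total cost of the owners in $G_1$, which is at most $2\beta^2\omega_1$ by Lemma~\ref{round}. By~\eqref{aux}, the ratio is at most $2\beta^3(1+\beta)=4+O(\epsilon)$.

For the implicit solution, take $\lambda=2$. Let $S$ be the set of vertices of $V$ that own some edge of $G_2$. Assign $e$ to $u$ if $u\in S$, and to $v$ otherwise. In the second case $v\in S$ and $p_e$ owns $e'$. Let $P$ be the set of these vertices $p_e$. Applying~\eqref{light} in $G_2$ gives
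\[
F_1(A)-a(E)\le\sum_{z\in S}c_z+\sum_{p_e\in P}g_e
\le\beta\Bigl(\frac12\sum_{z\in S}W_z+\sum_{p\in P}W_p\Bigr)+\beta\sum_z\phi_z .
\]
Inside the parentheses, an original edge has coefficient at most $1$. A pendant edge $\{u,p_e\}$ has coefficient $1/2$ if $u\in S$, and $1$ otherwise. Hence $\cost(A)\le a(E)+\beta(1+2\epsilon)\omega_2$. We report this bound, which is at most $(3+O(\epsilon))\OPT$ by~\eqref{aux}. Rescaling $\epsilon$ finishes the proof.
\end{proof}

\section{Lower Bounds for Explicit Solutions}

\begin{theorem}\label{lower}
For every fixed $\epsilon>0$ and $f\ge2$ there is a $\delta>0$ such that a deterministic algorithm must make $\Omega((n+m)^\delta)$ amortized edge reassignments per update, whatever its running time, if it maintains
\begin{description}
\item[(a)] an explicit $(f+1-\epsilon)$-approximation for capacitated set cover, or
\item[(b)] an explicit $(4-\epsilon)$-approximation for WMCVC with non-uniform demands.
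\end{description}
For $f=2$, the instances in (a) are simple bipartite graphs. The instances in (b) have parallel edges.
\end{theorem}

\subsection{Making decisions irrevocable}

Fix constants $T$, $K$ and $\eta>0$. Let $N\ge2$ be a large integer, and put $M_t=N^{T-t}$. A \emph{game} is played on a fixed vertex set for at most $T$ rounds. In round $t$ the adversary inserts a nonempty batch $B_t$ of at most $KM_t$ edges and receives a \emph{reply}, which is an arbitrary assignment of $B_t$. The batches and the decision to stop depend only on the replies so far. An assignment \emph{respects} round $t$ if it differs from that reply on fewer than $\eta M_t$ edges of $B_t$. The game \emph{forces ratio $\alpha$} if, for all replies, every assignment of the final graph that respects all rounds costs more than $\alpha\cdot\OPT$.

\begin{lemma}\label{game}
If a game forces ratio $\alpha$, then every deterministic explicit $\alpha$-approximation algorithm makes at least $\eta N/(4K)-o(1)$ reassignments per update on some arbitrarily long update sequences.
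\end{lemma}
\begin{proof}
We keep a partial play whose batches form the current graph, and repeat the following step forever.
\begin{description}
\item[Case 1:] The algorithm's assignment respects all rounds so far. Then the play is not over, since the algorithm has ratio $\alpha$. Insert the next batch, and record its current assignment as the reply.
\item[Case 2:] Some round $t$ is not respected. Delete all batches after $B_t$, and record the current assignment of $B_t$ as a new reply for round $t$.
\end{description}
A step that makes no update leaves the last round respected and changes nothing else. So two such steps cannot be consecutive, and the update sequence is infinite.

In Case~2, at least $\eta M_t$ edges of $B_t$ have been reassigned since its reply was last recorded. No reassignment is counted by two such steps. The step deletes at most $K\sum_{s>t}M_s\le2KM_t/N$ edges. Hence there are at least $\eta N/(2K)$ reassignments per deletion. The number of insertions exceeds the number of deletions by at most $2KM_1$, and the lemma follows.
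\end{proof}

Both games below have $n+m=O(N^T)$, and their numbers become $O(\log N)$-bit integers after scaling. So Lemma~\ref{game} yields Theorem~\ref{lower} with $\delta=1/T$.

In both games, certain vertices start out \emph{free}. A free vertex becomes \emph{pinned} when the reply of a round $t$ in which it is offered as a hub gives it at least $\eta M_t$ edges. An assignment that respects this round still gives it an edge, and so must pay for it. A round is \emph{quiet} if it pins no vertex.

\subsection{Unit demands}

\begin{proof}[Proof of Theorem~\ref{lower}(a)]
Put $K=(f+5)/\epsilon$, $\gamma=1/(fK)$, $T=(fK+2)/\gamma$ and $\eta=1/(2T)$. There are $K$ groups of $f-1$ free \emph{hubs}, each of cost $1$ and unbounded capacity. A group is \emph{alive} while it has a free hub. For every $t\le T$ and $2\le q\le K$ there are $M_t$ \emph{clients} of cost $\gamma/M_t$ and capacity $q-1$.

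Suppose that $q$ groups are alive at the start of round $t$. Each client belonging to the pair $(t,q)$ receives $q$ edges, one for each alive group. Such an edge consists of the client and the free hubs of the group. The game stops after $T$ rounds, or when fewer than two groups are alive. Let $R$ be $\gamma$ times the number of rounds played. We claim that
\[
\OPT\le\min\{K,\ R+1\}.
\]
Indeed, in each group, a hub that stayed free the longest lies in all edges made for that group, so $K$ hubs cover everything. Also, a hub that was free at the start of the last round lies in one edge of every client used. That hub and one copy of each of these clients form a solution.

Now take an assignment that respects all rounds. In a quiet round $t$, it sends fewer than $((f-1)K+1)\eta M_t\le\eta M_t/\gamma$ edges to hubs. A client that keeps all its $q$ edges needs two copies, so the clients of this round cost at least $2\gamma-2\eta$. At most $(f-1)K\le1/\gamma$ rounds are not quiet. Hence all clients together cost at least $2(R-1)-2\eta T=2R-3$.

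If $T$ rounds were played, this is $2fK+1>(f+1)\OPT$. Otherwise at least $(f-1)(K-1)$ hubs are pinned, and the cost is at least
\[
(f-1)(K-1)+2R-3=\Bigl(f-1-\frac{f+4}{K}\Bigr)K+2(R+1)>(f+1-\epsilon)\,\OPT .\qedhere
\]
\end{proof}

\subsection{Non-uniform demands}

With non-uniform demands, a few edges can overload a vertex of large capacity. The hubs of one game can therefore serve as the clients of the next.

\begin{proof}[Proof of Theorem~\ref{lower}(b)]
Put $K=64/\epsilon$, $h=4/\epsilon$ and $\eta=1/(2K+2)$. For $0\le i\le h$, layer $i$ has $n_i=K^{h+2+i}$ vertices of cost $K^i$ and capacity $k_i$, where $k_0=1$ and $k_i=2Kn_{i-1}k_{i-1}$. Each layer $i\ge1$ is divided into groups of $K$ free vertices. Let $T=\sum_in_i$, and let $V_0$ be layer $0$.

The game runs in phases $i=1,2,\dots$, and the hubs of phase $i$ are the vertices of layer $i$. This phase has one round for each $u\in V_{i-1}$. If there is no current group in layer $i$, or if it has fewer than two free vertices, an unused group becomes current. Let $q$ be the number of free vertices of the current group, and let $t$ be the index of the round. We join $u$ to each of these $q$ vertices by a \emph{bundle} of $M_t$ parallel edges of equal demand, with total demand $k_{i-1}/(q-\frac12)$. At the end of the phase, let $V_i$ be the union of the groups used. There are enough groups, because $|V_i|\le K|V_{i-1}|\le n_i$.

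Let $A_i=K^i|V_i|$ be the cost of $V_i$. Put $S_i=A_0+\dots+A_i$ and $P_i=A_i+A_{i-2}+\cdots$, with $P_{-1}=0$. Define
\[
Z_i=2S_{i-1}+A_i=P_i+2P_{i-1}+P_{i-2}.
\]
The game stops after the first phase $i$ with $Z_i>(4-\epsilon/2)P_{i-1}$. This happens for some $i\le h$. If it did not, the positive ratios $\rho_i=P_i/P_{i-1}$ would satisfy $\rho_1\le2-\epsilon/2$ and
\[
\rho_i\le2-\epsilon/2-1/\rho_{i-1}\le\rho_{i-1}-\epsilon/2\qquad(2\le i\le h),
\]
which gives $\rho_h\le0$. From now on, let $i$ be the last phase.

We first bound $\OPT$. For $j<i$ with $j\equiv i-1\pmod 2$, take one copy of every vertex of $V_j$. For every other $j$ with $1\le j\le i$, take from each used group one copy of a vertex that stayed free the longest, and call it the group's \emph{leader}. A vertex $u$ of a fully chosen set $V_j$ gives one of its $q$ upward bundles to a leader, and keeps all its other edges. The bundles that it keeps from above have demand $k_j(q-1)/(q-\frac12)\le k_j(1-\frac1{2K})$. The edges from below at any vertex of layer $j\ge1$ have demand at most $n_{j-1}k_{j-1}=k_j/(2K)$. So single copies suffice, and
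\[
\OPT\le P_{i-1}+S_i/K\le P_{i-1}+Z_i/K .
\]

Next take an assignment that respects all rounds. In a quiet round $t$, it sends fewer than $(K+1)\eta M_t=M_t/2$ edges of the batch to hubs. Then the vertex $u$ of this round exceeds its capacity and needs two copies. Phase $j$ has at most $|V_j|$ rounds that are not quiet, and their vertices $u$ have total cost at most $A_j/K$. So the layers below $i$ contribute at least $2S_{i-1}-2S_i/K$. In layer $i$, every used group except the last has at least $K-1$ pinned vertices. This layer contributes at least $(1-1/K)A_i-K^{i+1}\ge A_i-2S_i/K$, since $K^{i+1}\le A_0/K$. The total is at least $(1-4/K)Z_i$, so the ratio exceeds
\[
\frac{1-4/K}{1/(4-\epsilon/2)+1/K}\ \ge\ (4-\epsilon/2)(1-8/K)\ \ge\ 4-\epsilon .\qedhere
\]
\end{proof}

\subsection{Storing only the multiplicities}

Theorem~\ref{lower} counts changes of the assignment. One might still hope to store the vector $x$ of a $(2+\epsilon)$-approximate solution without its assignment. The next theorem, combined with~\cite{OAI}, shows that doing so quickly would imply $\mathrm P=\mathrm{NP}$.

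\begin{theorem}\label{mult}
Suppose that, for some $\delta>0$, a deterministic algorithm with polynomial preprocessing time and $O((n+m)^{1-\delta})$ amortized update time explicitly maintains the multiplicities of a $2.01$-approximate solution to WMCVC. Then unweighted vertex cover can be approximated in polynomial time within a constant factor smaller than $2$.
\end{theorem}
\begin{proof}
Let $H$ be a graph on a set $Q$ of $\nu$ vertices, and let $\eta=1/2000$. By the theorem of Nemhauser and Trotter~\cite{NT}, it suffices to approximate vertex cover in graphs where the all-$\frac12$ vector is an optimal fractional cover. Then every cover has size at least $\nu/2$. By K\H{o}nig's theorem, the bipartite double cover of $H$ has a perfect matching, so we can find a permutation $\sigma$ of $Q$ with $\sigma(v)$ adjacent to $v$ for all $v$. If $H$ has no independent set of size at least $(\frac12-\eta)\nu$, then $Q$ itself has ratio at most $1/(\frac12+\eta)$. So assume that $I$ is such a set. We will find an independent set of size at least $\eta\nu$, whose complement has ratio at most $2-2\eta$.

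The \emph{hubs} are the elements of $Q$, of cost $1/(3\nu)$ each, and the elements of $Q^3$, of cost $2/(3\nu^3)$ each. They have unbounded capacity and total cost $1$. For each $(z,u,v)\in Q^3$ there are $M$ \emph{clients} of capacity $2$ and cost $1/(30M\nu^3)$, each adjacent to the hubs $z$, $(z,u,v)$ and $(z,u,\sigma(v))$. The cost of a hub equals the fraction of client edges that meet it. Let $F$ consist of the edges of $H$, together with an edge between $(z,u,v)$ and $(z,u',v')$ whenever $uu'$ and $vv'$ are edges of $H$. Thus $|F|\le\nu^5$.

Insert all client edges, and then insert and delete $F$ a sufficiently large polynomial number of times. Some insertion of $F$ then takes $O(\nu^5(n+m)^{1-\delta})$ time. For a suitable $M=\nu^{O(1/\delta)}$, this is less than $\eta M\nu^3$. So this insertion changes the multiplicities of at most an $\eta$ fraction of the clients.

Just before this insertion, $\OPT\le2/30$. Let $p$ be the total cost of the selected hubs, counting each once. A client with $j$ selected neighbors has $\min\{x,2\}\ge2-j$, where $x$ is its multiplicity. The average of $j$ is $3p$. Hence $p+(2-3p)/30\le2.01\cdot2/30$, which gives $p<0.075$. After the insertion, the clients therefore cost at least $(2-3p-2\eta)/30>0.059$.

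To bound the new optimum, select every hub outside
\[
I\ \cup\ \{(z,u,v):z\notin I,\ u\in I\}\ \cup\ \{(z,u,v):z\in I,\ v\in I\}.
\]
This set spans no edge of $F$ and has cost $|I|/\nu\ge\frac12-\eta$. Every client has a selected neighbor: either $z\notin I$, or $z\in I$ and one of $v$ and $\sigma(v)$ lies outside $I$. So every client needs at most one copy. It needs none if $z,u\notin I$, which holds for at least a quarter of the clients. Thus $\OPT\le\frac12+\eta+\frac1{40}$.

It follows that the algorithm spends at most $2.01\cdot0.5255-0.059<1-2\eta$ on hubs. Its unselected hubs have cost more than $2\eta$ and span no edge of $F$. Either more than $2\eta\nu$ of them lie in $Q$, and we are done, or for some $z$ they give a set $J\subseteq Q^2$ of more than $2\eta\nu^2$ pairs.

We split $J$ as in Zhu~\cite{Zhu}. Let $J_1$ consist of the pairs $(u,v)\in J$ for which no neighbor $u'$ of $u$ has $(u',v)\in J$, and let $J_2=J\setminus J_1$. Each set $\{u:(u,v)\in J_1\}$ is independent in $H$. So is each set $\{v:(u,v)\in J_2\}$. Indeed, if it contained adjacent vertices $v$ and $v'$, some neighbor $u'$ of $u$ would have $(u',v)\in J$, and $F$ would join the unselected hubs $(z,u',v)$ and $(z,u,v')$. One of these $2\nu$ sets has more than $\eta\nu$ elements. Extracting these sets after every insertion of $F$ and keeping the largest takes polynomial time and requires no knowledge of $I$.
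\end{proof}

\section{Concluding Remarks}

For deterministic dynamic WMCVC, constant amortized update time already achieves the best ratio available to any algorithm with subpolynomial update time. Up to $\epsilon$, that ratio is $3$ for explicit solutions and, given the static hardness, $2$ for implicit ones. With non-uniform demands the explicit ratio is $4$.

Several questions remain. Our time bounds are amortized, and we do not know how to obtain these ratios with small worst-case update time. Theorem~\ref{lower} uses an adaptive adversary, so a randomized algorithm might do better against an oblivious one. When only the multiplicities are stored, our results place the best ratio between $2.01$ and $3$. Finally, an implicit ratio below $3$ for non-uniform demands would also improve the static algorithm of~\cite{GHKO}.

\end{document}
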